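\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\BB}{\mathbf B}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\arcsinh}{arcsinh}

\title{Maximal ionization of atoms\\ in strong inhomogeneous magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For electrons described by the Pauli operator, we show that no bound on the number of electrons held by a nucleus of charge $Z$ can be uniform in the magnetic field. This contrasts with Lieb's bound $2Z+1$, which is valid without the Zeeman term. Among the fields lying within a fixed small relative distance of a constant field of large strength $B$, the maximal number of electrons is exactly of order $Z\log B$. Among all fields bounded by $B$, it lies between two powers of $B$.
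\end{abstract}

\noindent{\small\sl AMS classification (2020).} {\small 81V45, 81V70, 81Q10; 35P15, 35Q40}

\section{Introduction}

This paper is about the number of electrons that a nucleus can hold when their spin is coupled to a magnetic field. The fields we consider are strong, and their direction may vary.

\medskip Let $A$ be a locally bounded vector potential whose field $\BB=\curl A$ is bounded. In units such that $\hbar=2m=|q|=1$, an atom with $N$ electrons and nuclear charge $Z$ is described by
\begin{equation}\label{HN}
H_N=\sum_{j=1}^N\Big(P_{A,j}^2-\frac Z{|x_j|}\Big)+\sum_{i<j}\frac1{|x_i-x_j|}\quad\mbox{with}\quad P_A:=-i\,\sigma\cdot(\nabla-iA)\ ,
\end{equation}
acting on $\bigwedge^NL^2(\R^3,\C^2)$. Here $\sigma$ is the vector of Pauli matrices. We denote by $E(N)$ the bottom of the spectrum of $H_N$, with $E(0)=0$, and we write $\lambda_1(Z,A):=E(1)$. We say that $N$ electrons are {\it bound} if $E(N)$ is an eigenvalue and $E(N)\le E(N-1)$. The {\it maximal ionization} $N_c(Z,A)$ is the supremum of these $N$.

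The kinetic energy is $P_A^2=-(\nabla-iA)^2-\sigma\cdot\BB$. If the Zeeman term $\sigma\cdot\BB$ is dropped, Lieb \cite{L} proved that
\[
N_c<2Z+1
\]
for every bounded $A$ which vanishes at infinity, however large it is. With the Zeeman term, the known bounds \cite{S,N} contain an extra term which grows with the field. There was reason to suspect that this growth is an artefact. In a constant field of strength $B$, Lieb, Solovej and Yngvason \cite{LSY} showed that $\liminf N_c/Z\ge2$ as $Z$ and $B/Z^3$ tend to infinity, and they conjectured that the limit is $2$ (see \cite{BR2}). Seiringer \cite{S} asked whether Lieb's bound holds in such a field, at least for large $Z$. To our knowledge it has remained undecided whether Lieb's theorem extends to the Pauli operator with {\it some} bound depending on $Z$ alone.

\medskip We prove that it does not. A proton binds any prescribed number of electrons for a suitable $A\in C_0^\infty$ (Corollary~\ref{compact}). We also determine the size of the effect for nearly constant fields. Let $Z\ge1$, $0<\theta\le1/5$ and $B\ge\max(B_0,Z^6)$. Then
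\begin{equation}\label{main1}
\frac{c\,Z\log B}{\log(1/\theta)}\ \le\ \sup\big\{N_c(Z,A)\,:\,\|\BB-B\,e_3\|_\infty\le\theta B\big\}\ \le\ C\,Z\log B\ ,
\end{equation}
where $c$, $C$ and $B_0$ are absolute constants (Theorem~\ref{thmshear}). The lower bound is obtained with smooth fields of constant strength. The choice $\theta=B^{-\varepsilon}$ gives $N_c\ge c\,Z/\varepsilon$. Hence any bound $N_c\le{\rm const}\cdot Z$ fails for fields whose relative deviation from a constant field tends to zero.

If the direction of the field is unrestricted, the growth is faster. For some absolute $\gamma>0$, every $Z\ge1$ and all $B$ large enough (Theorem~\ref{thmfold}),
\begin{equation}\label{main2}
B^\gamma\ \le\ \sup\big\{N_c(Z,A)\,:\,\|\BB\|_\infty\le B\big\}\ \le\ C\,Z\,\big(1+B/Z^2\big)^{1/6}\ .
\end{equation}
A substitute for Lieb's bound which holds for all fields is
\begin{equation}\label{main3}
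N_c(Z,A)\le 2Z+1+2\,|\lambda_1(2Z,A)|^{1/2}\ ,
\end{equation}
and the order of the last term cannot be improved. Upper bounds are proved in Section~2 and lower bounds in Section~3.

\medskip Our method shares its lowest Landau level picture with the work of Dolbeault, Esteban and Loss \cite{DEL} on the Dirac--Coulomb operator in a constant field. They eliminate the components of the spinor which carry a large energy, and they read the ground state energy as the best constant in a Hardy-like inequality for $P_A$. What remains is a problem on a line, in which the nucleus acts with a coupling proportional to $\log B$. Here we estimate the component whose spin is opposite to the field. This requires no regularity of $\BB$ and gives the Hardy-like inequality of Proposition~\ref{hardy}. As in \cite{DEL}, matching upper bounds on the energy come from a lowest Landau level multiplied by a longitudinal profile.

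The new point is to perform this reduction on many field lines at once. Consider an electron spread over a length $L$ along a line which passes at distance $r\ll L$ from the nucleus. Its attraction energy is of order $ZL^{-1}\log(L/r)$. Two electrons on nearby parallel lines repel each other with a similar logarithm, and this is why $N_c$ is expected to be of order $Z$ in a constant field. If the two lines make an angle $\alpha$, the repulsion is only of order $L^{-1}\log(1/\alpha)$. Shearing the field therefore weakens the repulsion and leaves the attraction intact. Folding the lines near the nucleus enhances the attraction by a power.

\medskip The closest earlier work is that of Seiringer \cite{S}. He applied the multiplier argument of Benguria and Lieb, in the form used in \cite{BR1}, and found $N<2Z+1+\frac12\av{|x_1|^{-1}}$ for a ground state in a general field. In a constant field with $B\ge Z^3$, this gives $N_c\le C\,Z\,(1+\log^2(B/Z^3))$. Nam \cite{N} improved the constants. We use the same argument with a shifted weight, which produces the square root in \eqref{main3}. In particular, the upper bound in \eqref{main1} gains a logarithm over \cite{S,N} even for $\theta=0$. The only previous violation of Lieb's bound that we know of is due to Brummelhuis and Duclos \cite{BD}, who observed that two electrons are bound in a large constant field as soon as $Z>0.375$. Without magnetic field, a bound $Z+C$ is given in the recent preprint \cite{OA}.

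Some other ingredients have a history. The law $\lambda_1\sim-\frac14Z^2\log^2B$ for a constant field goes back to \cite{AHS}. The alignment of the spin with an inhomogeneous field is central in \cite{ES}. The conservation of the spin current was used for zero modes in \cite{LY}. The trial function of Section~\ref{restricted} is a stationary version of the wave packets of \cite{BBD}.

\medskip We do not settle the conjecture of \cite{LSY}, nor the question of \cite{S}, for an {\it exactly} constant field. Our results show that a positive answer cannot be stable under small relative perturbations of the field. We also leave open the dependence on $\theta$ of the upper bound in \eqref{main1}, and the true exponent in \eqref{main2}. No attempt is made to optimize the constants, and the field strengths required in the proofs are far beyond physical values.

\section{Ground states and upper bounds}

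We first fix notation and state a criterion for binding. We then prove \eqref{main3} and the upper bounds in \eqref{main1} and \eqref{main2}. The letters $c$ and $C$ denote positive absolute constants which may change from line to line, and $\|\cdot\|$ is the $L^2$ norm.

\subsection{A criterion for binding}

We write $P=P_A$ and $\nabla_A=\nabla-iA$. Spinors are taken in the form domain $H^1_A$, which is the completion of $C_0^\infty(\R^3,\C^2)$ for the norm $\|\phi\|+\|\nabla_A\phi\|$. On this space,
\begin{equation}\label{lich}
(P\phi,P\phi')=(\nabla_A\phi,\nabla_A\phi')-(\phi,\sigma\cdot\BB\,\phi')\ .
\end{equation}
If $\xi$ is real, bounded and Lipschitz, then $P(\xi\phi)=\xi P\phi-i(\sigma\cdot\nabla\xi)\phi$. This gives the localization formula
\begin{equation}\label{ims}
{\rm Re}\,\big(P(\xi^2\phi),P\phi\big)=\|P(\xi\phi)\|^2-\big\||\nabla\xi|\,\phi\big\|^2\ .
\end{equation}
The identity ${\rm div}(x/|x|)=2/|x|$ and the diamagnetic inequality \cite[Theorem 7.21]{LL} imply $\int|\phi|^2/|x|\,dx\le\|\phi\|\,\|\nabla_A\phi\|$. By \eqref{lich}, if $|\BB|\le B$ wherever $\phi\neq0$, then
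\begin{equation}\label{coul}
\int_{\R^3}\frac{|\phi|^2}{|x|}\,dx\le\|\phi\|\,\big(\|P\phi\|+\sqrt B\,\|\phi\|\big)\ .
\end{equation}
In particular, $H_N$ is defined by a closed quadratic form which is bounded from below.

\begin{lemma}\label{criterion}
Let $a,b>0$. If $\lambda_1(Z,A)\ge-b$ and $E(N)\le-a$ for some $N$, then $N_c(Z,A)\ge a/b$.
\end{lemma}

\begin{proof}
Let $n$ be the smallest minimizer of $E$ on $\{0,\dots,N\}$. Then $n\ge1$ and $E(n)<E(n-1)$. By Lemma~\ref{hvz} in the appendix, $n$ electrons are bound. Dropping the repulsion, we get $-a\ge E(n)\ge-n\,b$.
\end{proof}

\subsection{Basic properties of a ground state}

Assume that $N\ge2$ electrons are bound, and let $\psi$ be a normalized ground state. Denote expectations in $\psi$ by $\av\cdot$, and set
\[
W:=\sum_{j=2}^N\frac1{|x_1-x_j|}\ ,\qquad \mu:=\av{\frac1{|x_1|}}\ .
\]

\begin{proposition}\label{removal}
With these notations,
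\begin{equation}\label{rem1}
\|P_1\psi\|^2+\av W\le Z\mu\qquad\mbox{and}\qquad N\le2Z+1+2\sqrt{Z\mu}\ .
\end{equation}
\end{proposition}

\begin{proof}
Since $H_N$ commutes with permutations, $\psi$ is also an eigenfunction on the full tensor product. We may therefore test the equation with $\xi(x_1)^2\psi$, where $\xi$ is real, bounded and Lipschitz. The function $\xi(x_1)\psi$ is antisymmetric in $x_2,\dots,x_N$. The part of $H_N$ which involves only these variables thus contributes at least $E(N-1)\|\xi\psi\|^2\ge E(N)\|\xi\psi\|^2$. By \eqref{ims},
\[
\|P_1(\xi\psi)\|^2+\av{\xi^2\,W}\le Z\av{\frac{\xi^2}{|x_1|}}+\av{|\nabla\xi|^2}\ .
\]
The choice $\xi=1$ gives the first inequality. Next take $\xi^2=a+\min(|x|,R)$ with $a>0$, so that $|\nabla\xi|^2\le1/(4a)$. Letting $R\to\infty$, we obtain by monotone convergence
\[
\av{|x_1|\,W}\le Z+a\,Z\mu+\frac1{4a}\ .
\]
By symmetry, the left hand side equals $\frac{N-1}2\av{\frac{|x_1|+|x_2|}{|x_1-x_2|}}$, which is at least $\frac{N-1}2$. We conclude by choosing $a=1/(2\sqrt{Z\mu})$.
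\end{proof}

\begin{theorem}\label{thmgeneral}
Estimate \eqref{main3} holds for all $Z>0$. If $Z\ge1$ and $\|\BB\|_\infty\le B$, then
\[
N_c(Z,A)\le C\,Z\,\big(1+B/Z^2\big)^{1/6}\ .
\]
\end{theorem}

\begin{proof}
We may assume that $N\ge2$ electrons are bound. By \eqref{rem1}, we have $\lambda_1(2Z,A)\le\|P_1\psi\|^2-2Z\mu\le-Z\mu$, and \eqref{main3} follows.

For the second statement, let $h=(B+Z^2)^{-1/2}$ and $V(x)=\min(1/|x|,1/h)$. Apply \eqref{coul} to $\xi\phi$, where $0\le\xi\le1$, $\xi=1$ for $|x|\le h$, $\xi=0$ for $|x|\ge2h$ and $|\nabla\xi|\le1/h$. With $m^2=\int_{|x|\le2h}|\phi|^2\,dx$ and $Z\le1/h$, this gives
\[
Z\int_{|x|\le h}\frac{|\phi|^2}{|x|}\,dx\le Z\,m\,\Big(\|P\phi\|+\frac{2m}h\Big)\le\frac12\,\|P\phi\|^2+\frac{5Z}{2h}\,m^2\ .
\]
Since $m^2/h\le2\int V|\phi|^2\,dx$, we have $Z/|x|\le\frac12P^2+6ZV$ as quadratic forms. Together with \eqref{rem1}, this yields $Z\mu\le12Z\av{V(x_1)}-\av W$, that is,
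\[
NZ\mu\le\av{12Z\sum_iV(x_i)-\sum_{i<j}\frac2{|x_i-x_j|}}\ .
\]
Notice that $2/|x_i-x_j|\ge\min(V(x_i),V(x_j))$. Ordering the numbers $V(x_i)$ decreasingly, we bound the right hand side by $h^{-1}\sum_{k\ge1}(12Z-k+1)_+\le C\,Z^2/h$. Hence $N\le2Z+1+C\,Z/\sqrt{Nh}$, which implies $N\le C\,(Z+(Z^2/h)^{1/3})$.
\end{proof}

\subsection{A Hardy-like inequality for nearly constant fields}

Let $n$ be a unit vector, $B>0$ and $0\le\theta\le1/5$. In this subsection we consider spinors $\phi\in H^1_A$ such that
\begin{equation}\label{near}
|\BB-B\,n|\le\theta B\quad\mbox{a.e. on }\{\phi\neq0\}\ .
\end{equation}
We split $\phi=\phi_++\phi_-$ with $\phi_\pm=\frac12(1\pm\sigma\cdot n)\phi$. The first step is to eliminate $\phi_-$.

\begin{lemma}\label{spin}
Under Assumption \eqref{near},
\[
\|\phi_-\|\le\frac{\sqrt5}{2\sqrt B}\,\|P\phi\|+\frac{5\theta}4\,\|\phi\|\ .
\]
\end{lemma}

\begin{proof}
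By \eqref{lich},
\[
\|P\phi_-\|^2=\|\nabla_A\phi_-\|^2+\int_{\R^3}(\BB\cdot n)\,|\phi_-|^2\,dx\ge\frac45\,B\,\|\phi_-\|^2
\]
and $(P\phi_-,P\phi_+)=-\big(\phi_-,\sigma\cdot(\BB-Bn)\,\phi_+\big)$. It follows that
\[
\|P\phi_-\|^2\le\|P\phi_-\|\,\|P\phi\|+\theta B\,\|\phi_-\|\,\|\phi\|\le\|P\phi_-\|\,\Big(\|P\phi\|+\frac{\sqrt5}2\,\theta\sqrt B\,\|\phi\|\Big)\ .
\]
Dividing by $\|P\phi_-\|$ and using the first inequality again, we obtain the result.
\end{proof}

The next estimate holds for any field, any unit vector $n$ and any nonnegative $\omega\in L^1\cap L^\infty(\R)$:
\begin{equation}\label{current}
\big|\big(\phi,\omega(n\cdot x)\,\sigma\cdot n\,\phi\big)\big|\le\|\omega\|_{L^1}\,\|\phi\|\,\|P\phi\|\ .
\end{equation}
Indeed, let $g$ be the primitive of $\omega$ such that $\|g\|_\infty=\frac12\|\omega\|_{L^1}$, evaluated at $n\cdot x$. Then $[P,g]=-i\,\omega\,\sigma\cdot n$, and the left hand side of \eqref{current} equals $2\,|{\rm Im}\,(P\phi,g\phi)|$.

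\begin{proposition}\label{hardy}
Under Assumption \eqref{near}, for any $R>0$,
\[
\int_{\R^3}\frac{|\phi|^2}{|x|}\,dx\le C\log\big(2+R\sqrt B\,\big)\,\|\phi\|\,\|P\phi\|+\frac1R\,\|\phi\|^2\ .
\]
\end{proposition}

\begin{proof}
We may take $n=e_3$. Let $h=5/\sqrt B$, $z\in\R$ and $\xi(x)=e^{-|x_3-z|/(2h)}$. We have $\|P(\xi\phi)\|\le\|P\phi\|+\|\xi\phi\|/(2h)$. Lemma~\ref{spin} applied to $\xi\phi$ gives
\[
\|\xi\phi_-\|\le\frac{\sqrt5}{10}\,h\,\|P\phi\|+\Big(\frac{\sqrt5}{20}+\frac14\Big)\|\xi\phi\|\le\frac h4\,\|P\phi\|+\frac38\,\|\xi\phi\|\ .
\]
Using \eqref{current} with $\omega=\xi^2$, we find
\[
\|\xi\phi\|^2=(\phi,\xi^2\sigma_3\,\phi)+2\,\|\xi\phi_-\|^2\le2h\,\|\phi\|\,\|P\phi\|+\frac h2\,\|\phi\|\,\|P\phi\|+\frac34\,\|\xi\phi\|^2\ .
\]
Therefore, for every $z$,
\begin{equation}\label{slab}
\frac1e\int_{|x_3-z|\le h}|\phi|^2\,dx\le\|\xi\phi\|^2\le10\,h\,\|\phi\|\,\|P\phi\|\ .
\end{equation}

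We now split the Coulomb integral according to the size of $|x_3|$. The region $|x_3|\ge R$ contributes at most $\|\phi\|^2/R$. By \eqref{slab}, the region $kh\le|x_3|\le(k+1)h$ contributes at most $C\,k^{-1}\|\phi\|\,\|P\phi\|$. Summing over the integers $1\le k\le R/h$ produces the logarithm. For the region $|x_3|\le h$, we apply \eqref{coul} to $\xi\phi$ with $z=0$ and obtain the bound
\[
e\,\|\xi\phi\|\,\Big(\|P\phi\|+\frac Ch\,\|\xi\phi\|\Big)\ .
\]
By \eqref{slab}, this is at most $C\,\|\phi\|\,\|P\phi\|$.
\end{proof}

Taking $R=1/Z$, and then using \eqref{main3}, we deduce the following result.

\begin{corollary}\label{cornear}
If $Z\ge1$ and $\|\BB-B\,e_3\|_\infty\le B/5$, then
\[
\lambda_1(Z,A)\ge-C\,Z^2\log^2\big(2+B/Z^2\big)\quad\mbox{and}\quad N_c(Z,A)\le C\,Z\log\big(2+B/Z^2\big)\ .
\]
\end{corollary}

\section{Asymptotics for the maximal ionization}

By Lemma~\ref{criterion}, lower bounds on $N_c$ follow if many electrons can each have an energy comparable to $\lambda_1(Z,A)$ while repelling each other weakly. We construct two families of fields with this property.

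\subsection{Landau levels on sheared field lines}\label{shear}

Let $Z\ge1$, $0<\theta\le1/5$ and $B\ge\max(B_0,Z^6)$, where $B_0$ is a large absolute constant. Define
\[
\ell:=\log B\ ,\quad L:=\frac{240}{Z\ell}\ ,\quad\delta:=B^{-2/5}\ ,\quad N:=\max\Big\{1,\Big\lfloor\frac{Z\ell}{6480\,\log(1/\theta)}\Big\rfloor\Big\}\ ,\quad r:=5N\delta\ .
\]
Since $N\le Z\ell$ and $Z^2\le B^{1/3}$, we have, for $B_0$ large enough,
\begin{equation}\label{rL}
\frac rL\le\ell^2\,B^{-1/15}\le B^{-1/20}\qquad\mbox{and}\qquad L\le\frac1{2Z}\ .
\end{equation}
Choose a smooth function $\vartheta:\R\to[0,\theta]$ which equals $\vartheta_j:=j\theta/N$ on $[(3j-1)\delta,(3j+1)\delta]$ for $j=1,\dots,N$. Set
\begin{equation}\label{Ashear}
A(x):=B\int_0^{x_1}\big(0,\cos\vartheta(s),-\sin\vartheta(s)\big)\,ds\ ,\quad\mbox{so that}\quad\BB=B\,\big(0,\sin\vartheta(x_1),\cos\vartheta(x_1)\big)\ .
\end{equation}
Then $|\BB|=B$ and $|\BB-Be_3|\le\theta B$ everywhere.

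\begin{proposition}\label{propshear}
For the potential \eqref{Ashear}, there is a Slater determinant of $N$ orbitals supported in $\{|x|\le1/Z\}$ whose energy is at most $-N\,Z^2\ell^2/9600$.
\end{proposition}

\begin{proof}
Let $n_j=(0,\sin\vartheta_j,\cos\vartheta_j)$ and $m_j=(0,\cos\vartheta_j,-\sin\vartheta_j)$. The frame $(e_1,m_j,n_j)$ is orthonormal and positively oriented. In the layer $|x_1-3j\delta|\le\delta$ we use the coordinates
\[
y=(x_1-3j\delta,\,m_j\cdot x)\ ,\qquad t=n_j\cdot x\ .
\]
The field equals $Bn_j$ there, so $A=\frac B2(y_1m_j-y_2e_1)+\nabla g_j$ for some smooth function $g_j$. Let $\zeta_j\in\C^2$ be a unit vector with $\sigma\cdot n_j\,\zeta_j=\zeta_j$. We define
\[
\phi_j:=e^{ig_j}\,G(y)\,f(t)\,\zeta_j\ ,\qquad G(y):=c_B\,\kappa(|y|/\delta)\,e^{-B|y|^2/4}\ ,\qquad f(t):=\frac1{\sqrt L}\cos\Big(\frac{\pi t}{2L}\Big)\,\mathbf 1_{|t|\le L}\ .
\]
Here $\kappa$ is a fixed smooth cutoff, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$, and $c_B$ is such that $\|G\|_{L^2(\R^2)}=1$. The $\phi_j$ are normalized and have disjoint supports. On these supports $|x|^2\le t^2+r^2$, so that $|x|\le1/Z$ by \eqref{rL}.

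\smallskip\noindent{\it One-electron terms.} The transverse part of $P$ annihilates $e^{ig_j}e^{-B|y|^2/4}\zeta_j$, and it maps spinors proportional to $\zeta_j$ to spinors orthogonal to $\zeta_j$. Only $f'$ and $\kappa'$ contribute to the kinetic energy, and
\[
\|P\phi_j\|^2\le\frac{\pi^2}{4L^2}+C\,B\,e^{-B\delta^2/8}\le\frac3{L^2}=\frac{Z\ell}{80\,L}\ .
\]
Since $f^2\ge1/(2L)$ for $|t|\le L/2$, we also have
\[
\int_{\R^3}\frac{|\phi_j|^2}{|x|}\,dx\ge\frac1{2L}\int_{-L/2}^{L/2}\frac{dt}{\sqrt{t^2+r^2}}\ge\frac1L\,\log\frac Lr\ge\frac\ell{20\,L}\ .
\]
The one-electron energy of each orbital is thus at most $-3Z\ell/(80L)$.

\smallskip\noindent{\it Repulsion.} Let $i\neq j$ and $\alpha=\theta\,|i-j|/N$. Take $x$ in the support of $\phi_i$ and $x'$ in the support of $\phi_j$, with longitudinal coordinates $t$ and $t'$. Then $|x_1-x_1'|\ge\delta$. Moreover the projections of $x$ and $x'$ on the plane $x_1=0$ lie within distance $\delta$ of $t\,n_i$ and $t'n_j$ respectively. Hence
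\[
|t\,n_i-t'n_j|\le\big|(x_2-x_2',\,x_3-x_3')\big|+2\,|x_1-x_1'|\le\sqrt5\,|x-x'|\ .
\]
With $u=t-t'$ and $v=t+t'$,
\[
|t\,n_i-t'n_j|^2=u^2\cos^2\tfrac\alpha2+v^2\sin^2\tfrac\alpha2\ge\tfrac19\,(u^2+\alpha^2v^2)\ .
\]
Using $f^2\le1/L$ and $\arcsinh s\le\log(3s)$ for $s\ge1$, we get
\begin{align*}
\iint\frac{|\phi_i(x)|^2\,|\phi_j(x')|^2}{|x-x'|}\,dx\,dx'&\le\frac{3\sqrt5}{2L^2}\iint_{|u|,|v|\le2L}\frac{du\,dv}{\sqrt{u^2+\alpha^2v^2}}\\
&=\frac{12\sqrt5}L\int_0^1\arcsinh\frac1{\alpha s}\,ds\ \le\ \frac{27}L\,\log\frac{3e}\alpha\ .
\end{align*}
Recall that $\sum_{k=1}^N\log(N/k)\le N$, and notice that $3e^2\le\theta^{-2}$. The sum over all pairs is therefore at most
\[
\frac{27N^2}L\,\log\frac{3e^2}\theta\le\frac{81N^2}L\,\log\frac1\theta\ .
\]
If $N\ge2$, this is at most $NZ\ell/(80L)$ by the definition of $N$. If $N=1$, there are no pairs. There is no exchange term, so the total energy is at most $-NZ\ell/(40L)=-NZ^2\ell^2/9600$.
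\end{proof}

\subsection{Folded field lines: main estimates}\label{fold}

We turn to a field whose lines spend a long arclength near the nucleus. Let $M$ be a large parameter. Let $K\ge32$ be an absolute constant, which will be fixed in Section~\ref{restricted}. Set
\[
\beta:=M^K\ ,\qquad r:=M^{-3}\ ,\qquad X(z):=r\,\Xi(z/r)\,\sin(Mz/r)\ ,
\]
where $\Xi\in C_0^\infty((-2,2),[0,1])$ equals $1$ on $[-1,1]$. We consider
\begin{equation}\label{Afold}
A(x):=\big(0,\,\beta\,(x_1-X(x_3)),\,0\big)\ ,\qquad\BB=\beta\,\big(X'(x_3),0,1\big)=\beta\,w(x_3)\,n(x_3)\ ,
\end{equation}
with $w=\sqrt{1+X'^2}$ and $|n|=1$. Thus $n_3=1/w$. For large $M$,
\begin{equation}\label{X}
|X|\le r\ ,\quad1\le w\le CM\ ,\quad|X''|\le CM^5\ ,\quad|X'''|\le CM^9\ ,\quad\int_{-r}^rw\,dz\ge Mr\ ,
\end{equation}
and $w=1$ for $|z|\ge2r$.

\begin{proposition}\label{foldlow}
For the potential \eqref{Afold}, $Z\ge1$ and $M$ large enough, $\lambda_1(Z,A)\ge-C\,Z^2M^2\log^2\beta$.
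\end{proposition}

\begin{proof}
Let $\rho=\beta^{-1/4}\le M^{-8}$ and $z\in\R$. By \eqref{X}, Assumption \eqref{near} holds in the slab $|x_3-z|\le4\rho$, with direction $n(z)$, strength $\beta\,w(z)\ge\rho^{-4}$ and $\theta=M^{-2}$. Let $\xi(x_3)\in[0,1]$ be supported in this slab, equal to $1$ for $|x_3-z|\le2\rho$, and such that $|\xi'|\le1/\rho$. Split $\phi\in H^1_A$ according to the direction $n(z)$. Since $(\xi\phi_+,\sigma_3\,\xi\phi_+)=n_3(z)\,\|\xi\phi_+\|^2$, we have
\[
(\xi\phi,\sigma_3\,\xi\phi)\ge n_3(z)\,\|\xi\phi\|^2-4\,\|\xi\phi\|\,\|\xi\phi_-\|\ .
\]
We bound the left hand side by \eqref{current} in the direction $e_3$, and the last term by Lemma~\ref{spin}. This gives
\[
\Big(\frac cM-\frac5{M^2}\Big)\|\xi\phi\|^2\le8\rho\,\|\phi\|\,\|P\phi\|+5\rho^2\,\|\phi\|\,\Big(\|P\phi\|+\frac{\|\phi\|}\rho\Big)\ .
\]
With $Q:=\|\phi\|\,(\|P\phi\|+\|\phi\|)$, we conclude that for every $z$,
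\begin{equation}\label{slab2}
\int_{|x_3-z|\le2\rho}|\phi|^2\,dx\le C\,M\rho\,Q\ .
\end{equation}
Summing over slabs as in the proof of Proposition~\ref{hardy}, we see that the region $|x_3|\ge\rho$ contributes at most $CMQ\log\beta$ to $\int|\phi|^2/|x|\,dx$.

For the remaining region, take a cutoff $\xi_0(x_3)\in[0,1]$ equal to $1$ for $|x_3|\le\rho$, vanishing for $|x_3|\ge2\rho$, with $|\xi_0'|\le1/\rho$. Proposition~\ref{hardy} applies to $\xi_0\phi$ with direction $n(0)$ and $R=1$. By \eqref{slab2},
\[
\|\xi_0\phi\|\,\|P(\xi_0\phi)\|\le\|\phi\|\,\|P\phi\|+\frac1\rho\int_{|x_3|\le2\rho}|\phi|^2\,dx\le C\,M\,Q\ .
\]
Altogether $\int|\phi|^2/|x|\,dx\le CMQ\log\beta$, which implies the claim.
\end{proof}

\subsection{The problem restricted to the lowest Landau level}\label{restricted}

\begin{proposition}\label{foldup}
There is a choice of $K$ such that, for the potential \eqref{Afold}, all $Z\ge1$ and $M$ large enough, $E(N)\le-c\,M^3/\log M$ for some $N$.
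\end{proposition}

\begin{proof}
Throughout this proof $p$ denotes an absolute exponent which does not depend on $K$ and is increased a finite number of times. At the end we fix $K=\max(32,2p+6)$.

\smallskip\noindent{\it Reduction to a line.} Write $z=x_3$. On spinors of the form $e^{ikx_2}\,\Phi(x_1-X(z)-k/\beta,z)$, the operator $P$ acts on $\Phi(y,z)$ as
\[
\mathcal P=\mathcal D(z)-i\,\sigma_3\,\partial_z\ ,\qquad\mathcal D(z):=-i\,w\,\sigma'\,\partial_y-\beta\,y\,\sigma_2\ ,\qquad\sigma':=\frac{\sigma_1-X'\sigma_3}w\ .
\]
It does not depend on $k$. The matrices $\sigma'$, $\sigma_2$ and $\sigma\cdot n$ satisfy the Pauli relations. Let
\[
\zeta:=\frac1{\sqrt{2(1+n_3)}}\binom{1+n_3}{n_1}\ ,\quad\mbox{so that}\quad\sigma\cdot n\,\zeta=\zeta\quad\mbox{and}\quad\sigma_2\,\zeta=i\,\sigma'\zeta\ .
\]
Denote by $h_m$ the Hermite functions of the variable $\sqrt{\beta/w}\,y$, normalized in $L^2(\R,dy)$. The kernel of $\mathcal D(z)$ is spanned by the real spinor $G:=h_0\,\zeta$. For $m\ge1$, $\mathcal D(z)$ exchanges $h_m\zeta$ and $h_{m-1}\sigma'\zeta$, up to a constant phase times $\sqrt{2m\beta w}$.

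Fix a real $F\in C_0^\infty(-1,1)$ with $\|F\|=1$, which is a nonzero constant on $[-1/2,1/2]$. Let $L=L_0/M$, where $L_0\ge1$ is an absolute constant to be chosen. With the arclength $t(z)=\int_0^zw$, we set
\[
f(z):=\sqrt{w(z)/L}\;F\big(t(z)/L\big)\ .
\]
Then $\|f\|=1$ and $f$ is supported in $[-L,L]$. For $|z|\le2r$ we have $|t(z)|\le CM^{-2}\le L/2$, and hence $f^2=F(0)^2\,w/L$ there. Since $G$ is real and $(G,\sigma_3G)_{L^2(dy)}=n_3$,
\[
a(z):=\big(G,\sigma_3\,\partial_z(fG)\big)_{L^2(dy)}=n_3f'+\tfrac12\,n_3'f=\sqrt w\,L^{-3/2}\,F'(t/L)\ .
\]
In particular $\|a\|=\|F'\|/L$. We invert $\mathcal D(z)$ on the orthogonal complement of $G$ and define
\[
\Phi_1:=i\,\mathcal D^{-1}\big[\sigma_3\,\partial_z(fG)-a\,G\big]\ ,\qquad\Phi:=fG+\Phi_1\ .
\]
Then
\begin{equation}\label{PPhi}
\mathcal P\Phi=-i\,a\,G-i\,\sigma_3\,\partial_z\Phi_1\ .
\end{equation}
The bracket is a combination of $h_0$, $h_1$, $h_2$, with coefficients independent of $\beta$. Hence $\sqrt\beta\,\Phi_1$ is a combination of $h_0,\dots,h_3$ with coefficients in $\C^2$ which are independent of $\beta$ and supported in $[-L,L]$. These coefficients are explicit in terms of $X'$, $X''$, $f$ and $f'$. By \eqref{X}, they and their $z$-derivatives are bounded by $M^p$. So for each $z$, in the norm of $L^2(\R,dy)$,
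\begin{equation}\label{Phi1}
\|\Phi_1\|+\|\partial_z\Phi_1\|\le M^p\beta^{-1/2}\le M^{-1}\ ,\qquad\beta^{1/2}\,\|y\,\Phi\|+\beta^{-1/2}\,\|\partial_y\Phi\|\le M^p\ .
\end{equation}
It follows from \eqref{PPhi} and \eqref{Phi1} that, in $L^2(\R^2)$, $1\le\|\Phi\|^2\le2$ and $\|\mathcal P\Phi\|^2\le C/L^2$.

\smallskip\noindent{\it The orbitals.} For $1\le j\le N\le M$, let $c_j(k)=\beta^{-1/4}F(k/\sqrt\beta-2j)$ and
\[
\psi_j(x):=\frac1{\sqrt{2\pi}}\int_\R e^{ikx_2}\,c_j(k)\,\Phi\big(x_1-X(z)-k/\beta,z\big)\,dk\ .
\]
The $c_j$ are normalized and have disjoint supports. By Plancherel's theorem, the $\psi_j$ are orthogonal, with $\|\psi_j\|=\|\Phi\|$ and $\|P\psi_j\|=\|\mathcal P\Phi\|$. Write $x_\perp=(x_1,x_2)$. The same theorem and \eqref{Phi1} give, for each $z$ and in the norm of $L^2(\R^2,dx_\perp)$,
\begin{equation}\label{slice}
\|\psi_j\|^2=f(z)^2+\|\Phi_1(\cdot,z)\|^2\ ,\quad\big\||x_\perp-(X(z),0)|\,\psi_j\big\|\le M^p\beta^{-1/2}\le r\ ,\quad\|\nabla_\perp\psi_j\|\le M^p\beta^{1/2}\ .
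\end{equation}

\smallskip\noindent{\it One-electron terms.} Let $|z|\le r$. By \eqref{slice} and Chebyshev's inequality, the mass of $\psi_j(\cdot,z)$ in the disk $|x_\perp-(X(z),0)|\le r$ is at least $f(z)^2-1\ge f(z)^2/2$. On this disk $|x|\le3r$. By \eqref{X},
\[
\int_{\R^3}\frac{|\psi_j|^2}{|x|}\,dx\ge\frac1{6r}\int_{-r}^rf^2\,dz\ge\frac{F(0)^2\,M}{6\,L}\ .
\]
We fix $L_0$ so large that this is at least twice the bound $C/L^2$ on the kinetic energy. The normalized orbitals $\psi_j/\|\Phi\|$ then have one-electron energy at most $-c_1M^2$, with $c_1>0$ absolute.

\smallskip\noindent{\it Repulsion.} By \eqref{slice}, the mass of $\psi_j(\cdot,z)$ is at most
\[
\omega(z):=CM\,\big(\mathbf 1_{|z|\le L}+M\,\mathbf 1_{|z|\le2r}\big)\ ,\qquad\mbox{and}\qquad\int_\R\omega^2\,dz\le C\,(M^2L+M^4r)\le CM\ .
\]
In the plane, $\int|u|^2/|x_\perp-x_\perp'|\,dx_\perp\le2\,\|u\|\,\|\nabla u\|$ for every $x'_\perp$. For $u=\psi_j(\cdot,z)$, the right hand side is at most $M^p\beta^{1/2}\,\mathbf 1_{|z|\le L}\le\beta\,\omega(z)$. Young's inequality now gives
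\[
\iint\frac{|\psi_i(x)|^2\,|\psi_j(x')|^2}{|x-x'|}\,dx\,dx'\le\iint\omega(z)\,\omega(z')\,\min\Big(\beta,\frac1{|z-z'|}\Big)\,dz\,dz'\le CM\log\beta\ .
\]
The exchange term only lowers the energy of a Slater determinant. Therefore
\[
E(N)\le-c_1\,N\,M^2+C\,K\,N^2M\log M\ .
\]
We conclude by taking $N=\lfloor c_2M/\log M\rfloor$ with $c_2>0$ small enough.
\end{proof}

\subsection{Asymptotic results}

We can now collect the above estimates.

\begin{theorem}\label{thmshear}
There are absolute constants $c$, $C$, $B_0>0$ such that the following holds for $Z\ge1$, $0<\theta\le1/5$ and $B\ge\max(B_0,Z^6)$. Every potential with $\|\BB-Be_3\|_\infty\le\theta B$ satisfies $N_c(Z,A)\le C\,Z\log B$. Among these potentials there is a smooth one, with $|\BB|=B$ everywhere, such that
\[
N_c(Z,A)\ge\frac{c\,Z\log B}{\log(1/\theta)}\ .
\]
\end{theorem}

\begin{proof}
The upper bound is contained in Corollary~\ref{cornear}. For the potential \eqref{Ashear}, the same corollary gives $\lambda_1(Z,A)\ge-C\,Z^2\ell^2$, and Proposition~\ref{propshear} gives $E(N)\le-NZ^2\ell^2/9600$. By Lemma~\ref{criterion}, $N_c\ge c\,N$. Finally $N\ge Z\ell/(12960\log(1/\theta))$.
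\end{proof}

\noindent{\bf Remark.} {\sl For the potential \eqref{Ashear} with $\theta=1/5$, Corollary~\ref{cornear} and Theorem~\ref{thmshear} give $N_c\ge c\,|\lambda_1(2Z,A)|^{1/2}$, and $N_c/Z\to\infty$ as $B\to\infty$. The last term in \eqref{main3} is therefore optimal up to a constant factor.}

\medskip The same phenomenon occurs in the class of potentials covered by Lieb's theorem.

\begin{corollary}\label{compact}
For $Z\ge1$ and $B\ge\max(B_0,Z^6)$, there is $\tilde A\in C_0^\infty(\R^3,\R^3)$ such that $\|\curl\tilde A\|_\infty\le CB$ and $N_c(Z,\tilde A)\ge c\,Z\log B$.
\end{corollary}

\begin{proof}
Take \eqref{Ashear} with $\theta=1/5$. Let $\tilde A(x)=\kappa(Z|x|/4)\,A(x)$, with $\kappa$ as in the proof of Proposition~\ref{propshear}. Since $|A(x)|\le B\,|x|$, the field of $\tilde A$ is bounded by $CB$. We have $\tilde A=A$ for $|x|\le2/Z$, so the trial state of Proposition~\ref{propshear} keeps its energy.

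Next let $\xi_1^2+\xi_2^2=1$, with $\xi_1$ supported in $\{|x|\le2/Z\}$, $\xi_2$ supported in $\{|x|\ge1/Z\}$ and $|\nabla\xi_i|\le CZ$. By \eqref{ims},
\[
\lambda_1(Z,\tilde A)\ge\min\big\{\lambda_1(Z,A),-Z^2\big\}-C\,Z^2\ge-C\,Z^2\ell^2\ ,
\]
and Lemma~\ref{criterion} applies as before.
\end{proof}

\begin{theorem}\label{thmfold}
There is an absolute constant $\gamma>0$ such that \eqref{main2} holds for every $Z\ge1$ and all $B$ large enough, depending on $Z$. The lower bound is achieved by a smooth field which is constant outside a slab.
\end{theorem}

\begin{proof}
The upper bound is contained in Theorem~\ref{thmgeneral}. Let $K$ be given by Proposition~\ref{foldup}, and define $M$ by $B=M^{K+2}$. For large $M$, the field \eqref{Afold} is bounded by $CM^{K+1}\le B$. Propositions~\ref{foldlow} and~\ref{foldup} and Lemma~\ref{criterion} give
\[
N_c(Z,A)\ge\frac{c\,M}{Z^2\log^3M}\ .
\]
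For $M$ large enough, depending on $Z$, this is at least $M^{1/2}=B^\gamma$ with $\gamma=1/(2K+4)$.
\end{proof}

\section*{Appendix: existence of a ground state}

The following is the easy half of the HVZ theorem. We recall the standard argument, because the field is only assumed to be bounded.

\begin{lemma}\label{hvz}
If $E(N)<E(N-1)$, then $E(N)$ is an eigenvalue of $H_N$.
\end{lemma}

\begin{proof}
Let $\chi,\eta:\R^3\to[0,1]$ be smooth. Assume that $\chi=1$ for $|x|\le2$ and $\chi=0$ for $|x|\ge3$, while $\eta=0$ for $|x|\le1$ and $\eta=1$ for $|x|\ge2$. For $R>0$, set $\tilde J_0=\prod_j\chi(x_j/R)$ and $\tilde J_j=\eta(x_j/R)$ for $1\le j\le N$. Then $\sum_{k=0}^N\tilde J_k^2\ge1$, and we define $J_j=\tilde J_j\,(\sum_k\tilde J_k^2)^{-1/2}$.

Let $\psi$ be antisymmetric and normalized. Then $J_0\psi$ is antisymmetric. For $j\ge1$, $J_j\psi$ is antisymmetric in the variables other than $x_j$ and is supported in $\{|x_j|\ge R\}$. Using \eqref{ims}, $P^2\ge0$ and the positivity of the repulsion, we obtain
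\[
(\psi,H_N\psi)\ge E(N)+\Big(E(N-1)-E(N)-\frac ZR\Big)\big(1-\|J_0\psi\|^2\big)-\frac{C_N}{R^2}\ .
\]
If $R$ is large enough, any minimizing sequence $(\psi_k)$ therefore satisfies $\|J_0\psi_k\|^2\ge1/2$ for large $k$. By \eqref{coul}, the sequence is bounded in the form domain, hence in $H^1_{\rm loc}$. By Rellich's theorem, a subsequence converges weakly to some $\psi\neq0$. The closed nonnegative form of $H_N-E(N)$ is weakly lower semicontinuous, so it vanishes at $\psi$. Thus $\psi$ is a ground state.
\end{proof}

\end{document}
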